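\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{prob}[thm]{Problem}

\newcommand{\Y}{\mathcal Y}
\newcommand{\X}{\mathcal X}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title[Deciding translation equivalence]{Deciding translation equivalence
in free groups in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kapovich, Levitt, Schupp and Shpilrain proved that two elements of a free
group are translation equivalent if and only if they have the same cyclic
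length in every free basis. We show that polynomially many bases, each of
polynomial size, suffice. The degree of the size bound is linear in the rank,
and this cannot be improved. Translation equivalence is therefore decidable in
every finite rank, in polynomial time when the rank is fixed. Decidability was
previously known only in rank two.
\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic structure on a closed surface is determined by the lengths it
gives to closed curves. A closed curve, however, is not determined by the
lengths it receives from all hyperbolic structures, even up to
orientation~\cite{Ho,Le}. Kapovich, Levitt, Schupp and Shpilrain~\cite{KLSS}
found the same behavior in free groups, with outer space~\cite{CV} in the role
of Teichm\"uller space. For surfaces, equality of lengths comes down to an
identity between traces and can be tested by commutative algebra. On outer
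space the length of an element is only linear on each of infinitely many
simplices, and it is not clear how a finite computation could compare two such
functions. This paper gives such a computation.

\begin{notation}
Throughout, $F$ is a free group of rank $n\ge 2$ with a fixed free basis $A$.
For a free basis $B$ we write $|g|_B$ and $\|g\|_B$ for the length and the
cyclically reduced length of $g\in F$ over $B$. If $F$ acts by isometries on
an $\R$-tree $T$, then $\ell_T(g)$ is the translation length of $g$.
\end{notation}

\begin{defn}[\cite{KLSS}]
We write $g\equiv_t h$, and call $g,h\in F$ \emph{translation equivalent}, if
$\ell_T(g)=\ell_T(h)$ whenever the action of $F$ on $T$ is free and discrete.
\end{defn}

The main theorem of \cite{KLSS}, Theorem~A there, says that $g\equiv_t h$ if
and only if $\|g\|_B=\|h\|_B$ for every free basis $B$. It also shows that one
may instead compare Whitehead graphs in all bases, or translation lengths in
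all very small actions. Each of these criteria consists of infinitely many
tests, and \cite[Problem~8.1]{KLSS} asks for an algorithm. This is also
Problem F38(a) in the online version of \cite{BMS}.

Lee~\cite{Lee2} solved the problem for $n=2$. She showed that it is enough to
apply certain products of at most $2\|g\|_A+3$ Nielsen automorphisms, of which
there are exponentially many. She also found new sources of translation
equivalence~\cite{Lee1} and decided its bounded version in rank
two~\cite{Lee3}. Shpilrain's recent survey \cite[Section~5]{Sh} lists the
problem as open in higher rank and records no later progress.

Our main result makes the criterion of \cite{KLSS} finite in every rank, with
polynomial bounds.

\begin{theor}\label{A}
Let $g,h\in F$, and put $N=|g|_A+|h|_A$ and
\[
R=\bigl(100\,n\,(N+n)\bigr)^{6n}.
\]
There is a set $\B$ of at most $R^3$ free bases of $F$, with $|a|_B\le R$ for
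all $a\in A$ and $B\in\B$, such that the following are equivalent:
\begin{enumerate}
\item $g\equiv_t h$.
\item $\|\phi(g)\|_A=\|\phi(h)\|_A$ for every automorphism $\phi$ of $F$ such
that $|\phi(a)|_A\le R$ for all $a\in A$.
\item $\|g\|_B=\|h\|_B$ for every $B\in\B$.
\end{enumerate}
\end{theor}

The set $\B$ can be computed, which gives:

\begin{theor}\label{B}
\begin{enumerate}
\item There is an algorithm which, given $A$ and $g,h\in F$, decides whether
$g\equiv_t h$ in time $(N+n)^{O(n)}$. In particular, in each fixed rank
translation equivalence is decidable in polynomial time.
\item When $A$ is part of the input, translation equivalence is in
$\mathrm{coNP}$.
\end{enumerate}
\end{theor}

Theorem~\ref{A} and part (1) of Theorem~\ref{B} hold for arbitrary linear
relations among the length functions of finitely many elements; see
Theorem~\ref{general}. The exponent $6n$ is optimal up to a constant factor:

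\begin{theor}\label{C}
For every $n\ge5$ there is a constant $C$ with the following property. For
each $k\ge1$ there are $g,h\in F$ with $|g|_A+|h|_A\le Ck$ and
$g\not\equiv_t h$, such that every free basis $B$ with $\|g\|_B\ne\|h\|_B$
satisfies $|a|_B\ge k^{n-1}$ for some $a\in A$.
\end{theor}

We do not know whether there is an algorithm that is polynomial in $N$ and $n$
together.

The idea of the proof is as follows. The lengths of $g$ and $h$ in a tree can
be read from the subtree spanned by finitely many points of one orbit. We call
the combinatorial type of this subtree its \emph{shape}. Each shape gives a
system of word equations, and $\ell_T(g)-\ell_T(h)$ is a linear function of
the lengths of the unknowns. Most solutions of the system do not come from
free actions, and the difficulty is to recognize the shapes for which some
solution does. We prove that such a shape has a \emph{small} solution coming
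from a free action, and that there are only polynomially many such shapes.

Several ingredients come from elsewhere. We build trees from partial
isometries as Gaboriau and Levitt do~\cite{GL}. The graphs that we attach to
word equations are familiar from Makanin's work~\cite{Mak} and as Dunwoody's
tracks~\cite{Du}. The use of a linear Euler characteristic to find components
that are trees is modeled on the search for normal spheres in
$3$-manifolds~\cite{JR}. We obtain lengths as degrees of matrix entries, in
the spirit of Morgan and Shalen~\cite{MS}; see Manon~\cite{Man} for outer
space. Our two counting arguments adapt those of R\'onyai, Babai and
Ganapathy~\cite{RBG} and of Khovanskii~\cite{Kh}.

Sections~2 and~3 concern word equations only and contain the main step,
Proposition~\ref{small}. Section~4 introduces shapes, and Section~5 gives the
estimates that come from $SL_2$. Theorems~\ref{A} and~\ref{B} are proved in
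Section~6, and the examples for Theorem~\ref{C} are in Section~7. Section~8
lists some questions that remain.

\section{Word equations and their leaves}

In Sections~2 and~3 words are never reduced. The inverse of a word is formed
by reversing it and inverting each letter, and no letter is its own inverse.

\begin{defn}
A \emph{system} $\Y$ is a finite set $\X$ of variables together with a finite
list of equations $u=v$, where $u$ and $v$ are nonempty words over
$\X^{\pm1}$. Let $r=r(\Y)$ be the number of variables minus the number of
equations. For $x\in\R^{\X}$ let $|u|_x$ be the sum of $x_X$ over all
occurrences of all $X^{\pm1}$ in $u$. The equations $|u|_x=|v|_x$ define a
subspace $L=L(\Y)$ of $\R^{\X}$.
\end{defn}

Let $x\in L$ have nonnegative integer coordinates. Picture each variable $X$
as a row of $x_X$ \emph{cells}, and $X^{-1}$ as the same row read backwards.
An equation $u=v$ then has $|u|_x$ positions, each occupied by one cell on
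either side. The \emph{leaf graph} $\Lambda(x)$ has the cells as vertices.
Each position of each equation gives an edge joining the two cells that occupy
it. The Euler characteristic of $\Lambda(x)$ is the linear function
\[
\chi(x)=\sum_{X\in\X}x_X-\sum_{u=v}|u|_x .
\]

When $x$ is positive we use a second graph. A \emph{joint} is a place between
two consecutive cells of a variable. A \emph{seam} is a place between two
consecutive variables in one side of an equation. The graph $J(x)$ has the
joints and seams as vertices. Each place between two consecutive positions of
an equation gives an edge, which connects the joint or seam found there in $u$
to the one found there in $v$. Every seam has degree one. The half-edges at a
joint of $X$, like those of $\Lambda(x)$ at a cell of $X$, correspond to the
occurrences of $X^{\pm1}$ in the equations.

A \emph{solution} $\sigma$ over an alphabet $Z$ assigns to each variable a
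nonempty word over $Z^{\pm1}$, so that the two sides of each equation become
the same word. Let $|\sigma|\in L$ be its vector of lengths and $\|\sigma\|$
the largest of these lengths. For $z\in Z$ let $w_z=w_{z^{-1}}\in L$ be the
vector counting the occurrences of $z^{\pm1}$ in the words $\sigma(X)$. The
graph $\Lambda(|\sigma|)$ is the disjoint union of the subgraphs $\Lambda_z$
spanned by the cells carrying $z^{\pm1}$. We call $\sigma$ \emph{arboreal} if
every $\Lambda_z$ is a tree, in which case $\chi(w_z)=1$. We write $J(\sigma)$
for $J(|\sigma|)$.

\begin{lem}\label{basic}
Let $\sigma$ be an arboreal solution over $Z$.
\begin{enumerate}
\item $\dim L=r$.
\item $J(\sigma)$ is a forest. If $e(C)$ is the number of seams in a component
$C$, then $\sum_C(1-e(C))=|Z|-r$.
\item Suppose that some component of $J(\sigma)$ has no seam. Then there are
$y,z\in Z^{\pm1}$, with $y\ne z^{\pm1}$ and $w_y=w_z$, such that in the words
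$\sigma(X^{\pm1})$ every $y$ is followed by $z$ and every $z$ is preceded by
$y$.
\item Suppose that every component of $J(\sigma)$ has a seam. Then the vectors
$w_z$, $z\in Z$, are linearly independent, and every integer vector in their
real span is an integer combination of them.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take a linear dependence among the forms $|u|_x-|v|_x$. Orient each edge
of $\Lambda(|\sigma|)$ from $u$ to $v$ and give it the coefficient of its
equation. The result is a $1$-cycle in a forest, so all coefficients vanish.

(2) A cycle in $J(\sigma)$ would pass through joints only. Following an
adjacent cell along it, twice around if necessary, would give a closed path
without backtracking in $\Lambda(|\sigma|)$. So $J(\sigma)$ is a forest. With
$x=|\sigma|$, its number of joints minus its number of edges is
\[
\sum_X(x_X-1)-\sum_{u=v}(|u|_x-1)=\chi(x)-r=|Z|-r,
\]
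and a component $C$ contributes $1-e(C)$ to this difference.

(3) Let $C$ have no seam. Since $C$ is a tree, the two sides of its joints can
be named left and right consistently along its edges. Reading from left to
right, we see the same word $yz$ at every joint of $C$. Sending a joint to its
left cell is a covering map $C\to\Lambda_y$, hence an isomorphism. Likewise
the right cells give an isomorphism $C\to\Lambda_z$. If $z=y^{\pm1}$, then
every cell of $\Lambda_y$ is adjacent to two joints of $C$, and so lies
between two other cells of $\Lambda_y$. This is impossible in a finite row.
The remaining assertions follow from the two isomorphisms.

(4) Let $\xi=\sum c_zw_z$, and let $\Gamma\le\R$ be generated by the
coordinates of $\xi$. Give a cell carrying $z^{\pm1}$ the weight $c_z$. Call a
joint good if the cells before it in its variable have total weight in
$\Gamma$. A place in one side of an equation is a seam or a good joint exactly
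when the positions before it have total weight in $\Gamma$, and this weight is
the same on both sides. So goodness spreads from the seams along $J(\sigma)$,
and every joint is good. Hence all $c_z$ lie in $\Gamma$. Apply this to
$\xi=0$ and to integer vectors $\xi$.
\end{proof}

\begin{defn}
A solution is \emph{full} if it is arboreal, has exactly $r$ letters, and its
vectors $w_z$ are linearly independent.
\end{defn}

By Lemma~\ref{basic}, an arboreal solution with $r$ letters is full if and
only if every component of $J(\sigma)$ has a seam. In that case \emph{every
component has exactly one seam}, and the $w_z$ form a basis of the lattice
$L\cap\Z^{\X}$. Let $\Delta(\Y)$ be the largest absolute value of an
$r\times r$ minor of the matrix with columns $w_z$, with $\Delta(\Y)=1$ if
$r=0$. This number depends only on the lattice, and not on $\sigma$.

\section{Small full solutions}

We find a small full solution by induction on $r$. The first lemma produces a
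letter that can be removed.

\begin{lem}\label{descent}
If $\Y$ has a full solution and $r\ge1$, then it has a full solution in which
the value of some variable involves only one letter $z$ and its inverse.
\end{lem}

\begin{proof}
Let $\omega$ be a linear form on $\R^{\X}$ whose coefficients are positive and
linearly independent over $\Q$. Choose a full solution $\sigma$ minimizing
$\omega(|\sigma|)$. The numbers $\omega(w_y)$, $y\in Z$, are distinct; let $z$
be the letter for which this number is largest. Suppose that no $\sigma(X)$ is
a word in $z^{\pm1}$. We shall replace $z$ by a lighter letter.

Put $Z'=Z\setminus\{z\}$ and write
\[
\sigma(X)=s_0\,y_1\,s_1\cdots y_k\,s_k,\qquad k\ge1,
\]
where $y_i\in Z'^{\pm1}$ and the $s_i$ are possibly empty words in $z^{\pm1}$.
For a function $\mu:Z'^{\pm1}\to\Z$ define the \emph{gaps} of $X$ by
\begin{equation}\label{gaps}
\begin{gathered}
\kappa_0=\mu(y_1)-|s_0|,\qquad \kappa_k=\mu(y_k^{-1})-|s_k|,\\
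\kappa_i=\mu(y_i^{-1})+\mu(y_{i+1})-|s_i|\quad(0<i<k).
\end{gathered}
\end{equation}
Call $\mu$ feasible if all gaps of all variables are nonnegative. Large
constant functions are feasible.

Each $y\in Z'^{\pm1}$ is the first letter of some $\sigma(X^{\pm1})$.
Otherwise the joints just before the occurrences of $y$ would form a union of
components of $J(\sigma)$ without seams. Hence feasible functions are
nonnegative, and we may choose one with the least sum $\nu=\sum\mu(y)$.

In each $\sigma(X)$ replace $s_i$ by $\kappa_i$ blank cells. The gaps add
correctly at seams, so the row obtained from a side $u$ of an equation is
given by applying \eqref{gaps} to the word $\sigma(u)$ itself. The two sides
of each equation therefore still agree. The trees $\Lambda_y$, $y\in Z'$, are
unchanged, and the blank cells span a copy of $\Lambda(\xi)$, where
\[
\xi=\sum_{y\in Z'}\bigl(\mu(y)+\mu(y^{-1})\bigr)w_y-w_z .
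\]
Since $\omega(\xi)\ge0$ and $\omega(w_y)<\omega(w_z)$ for $y\in Z'$, we have
\[
\nu\ge2,\qquad \omega(\xi)<(\nu-1)\,\omega(w_z),\qquad \chi(\xi)=\nu-1 .
\]
So at least $\nu-1$ components of $\Lambda(\xi)$ are trees, and one of them
has $\omega$-weight less than $\omega(w_z)$. Write $t^{\pm1}$ in its cells,
where $t$ is a new letter; the signs can be chosen consistently because it is
a tree. Delete the other blank cells. This gives an arboreal solution
$\sigma'$ with $r$ letters and $\omega(|\sigma'|)<\omega(|\sigma|)$.

By minimality $\sigma'$ is not full, so Lemma~\ref{basic}(3) applies to it.
The $w_y$ with $y\in Z'$ are distinct, so one of the two letters given by that
lemma is $t^{\pm1}$. After renaming, there is $y\in Z'^{\pm1}$ such that every
$y$ in the words $\sigma'(X^{\pm1})$ is preceded by $t$. Thus each gap whose
formula involves $\mu(y)$ is at least $1$. A gap whose formula involves
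$\mu(y)$ twice lies between $y^{-1}$ and $y$. In $\sigma'$ it begins with
$t^{-1}$ and ends with $t$, so it is at least $2$. We can therefore lower
$\mu(y)$ by one and keep feasibility, contrary to the choice of $\mu$.
\end{proof}

The second lemma says that once this letter has been removed, it can be put
back into \emph{any} full solution of what remains. Fix $D\ge1$ bounding the
total number of occurrences of variables in the equations of $\Y$.

\begin{lem}\label{extend}
Let $\sigma$ be a full solution in which $\sigma(X_0)$ is a word in
$z^{\pm1}$. Call a variable \emph{pure} if its value is a word in $z^{\pm1}$,
and let $I$ be the largest length of such a value. Form $\Y'$ by deleting the
pure variables and the equations that involve only them. Then:
\begin{enumerate}
\item $\Y'$ has a full solution, $r(\Y')=r-1$, and
$I\,\Delta(\Y')\le\Delta(\Y)$.
\item Every full solution $\sigma'$ of $\Y'$ gives a full solution
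$\tilde\sigma$ of $\Y$ with $\|\tilde\sigma\|\le 4DI\max(\|\sigma'\|,1)$.
\item The system $\Y'$ can be computed from $\Y$ and $X_0$, and
$|\tilde\sigma|$ can be computed from $\Y$, $X_0$ and $|\sigma'|$, in time
polynomial in the size of $\Y$ and in $\|\tilde\sigma\|$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Erasing $z^{\pm1}$ from $\sigma$ gives an arboreal solution $\sigma^\circ$
of $\Y'$. The space $L(\Y')$ is the subspace of $L$ on which the pure
coordinates vanish, so it has the basis $\{w_y:y\ne z\}$. By
Lemma~\ref{basic}(1), $r(\Y')=r-1$ and $\sigma^\circ$ is full. Adding the row
of a longest pure variable to a minor for $\Y'$ gives a block triangular minor
for $\Y$. This proves the inequality.

(2) For a non-pure $X\in\X^{\pm1}$, let $p_X$ be the longest prefix of
$\sigma(X)$ that is a word in $z^{\pm1}$. Define the \emph{core} to be the
following subgraph of $\Lambda_z$. Its vertices are the cells of the pure
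variables and of the words $p_X$. Its edges are the positions of the deleted
equations, together with the positions of the other equations that come before
the first, or after the last, letter different from $z^{\pm1}$.

A seam of $\Y'$ comes from a subword $XqX'$ of a side of an equation of $\Y$,
where $X,X'$ are not pure and $q$ is a possibly empty word in pure variables.
Call $(p_{X^{-1}})^{-1}\sigma(q)\,p_{X'}$ the \emph{filling} of this seam.

Let $\sigma'$ be a full solution of $\Y'$ not using the letter $z$. Each
component of $J(\sigma')$ is a tree with exactly one seam. Copy the filling of
that seam along the tree, and insert it at every joint of the component. Then
put $p_X$ in front of $\sigma'(X)$ for every non-pure $X\in\X^{\pm1}$, and give
the pure variables their values under $\sigma$. The two sides of an equation
of $\Y'$ receive the same word at each place, and at each of the two ends. So
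we obtain a solution $\tilde\sigma$ of $\Y$.

The graph $\Lambda_z$ of $\tilde\sigma$ consists of the core with trees
attached. Each letter of each filling contributes a copy of a component of
$J(\sigma')$, attached at its seam. If we take $\sigma'=\sigma^\circ$, the
construction returns $\sigma$, for which $\Lambda_z$ is a tree. Hence the core
is a tree, and $\tilde\sigma$ is arboreal for every choice of $\sigma'$. It
has $r$ letters. Their vectors are independent because only $z$ occurs in
$\tilde\sigma(X_0)$. Thus $\tilde\sigma$ is full.

It remains to bound the words $p_X$. Say that non-pure $X,X'\in\X^{\pm1}$ are
\emph{linked} if some equation, or its inverse, has the form
$qX\cdots=q'X'\cdots$ with $q,q'$ words in pure variables. Then
\begin{equation}\label{link}
|\sigma(q)|+|p_X|=|\sigma(q')|+|p_{X'}| .
\end{equation}
Consider a class of the equivalence relation generated by linking. If all its
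words $p_X$ were nonempty, their last cells would form a union of components
of the core containing no cell of $X_0$. The core is connected, so some $p_X$
in each class is empty. Summing \eqref{link} along a shortest chain of links
now gives $|p_X|\le DI$ for all $X$. So fillings have length at most $3DI$. A
value of $\sigma'$ of length $k$ acquires length at most
$k+3DI(k-1)+2DI\le4DIk$.

(3) A variable is pure exactly when its coordinate function on $L$ is a
multiple of that of $X_0$. The projection of $L\cap\Z^{\X}$ to the pure
coordinates is infinite cyclic, and its positive generator lists the lengths
of the pure values. The lengths $|p_X|$ are determined by \eqref{link} and the
fact that their minimum on each class is zero. These data give the lengths of
the fillings, and $J(\sigma')$ depends only on $|\sigma'|$.
\end{proof}

\begin{prop}\label{small}
If $\Y$ has a full solution, then it has a full solution $\sigma$ with
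\[
\|\sigma\|\le(4D)^r\Delta(\Y).
\]
Moreover, given any system $\Y$ with $r\ge0$ and an integer $M$, one can
compute a list of at most $|\X|^r$ positive integer vectors in $L$, with
entries at most $M$, in time polynomial in $M$, $|\X|^r$ and the size of $\Y$.
The list contains $|\sigma|$ for some such $\sigma$ whenever $\Y$ has a full
solution and $M\ge(4D)^r\Delta(\Y)$.
\end{prop}

\begin{proof}
If $r=0$, a full solution has no letters, so there are no variables. For
$r\ge1$ apply Lemma~\ref{descent} and then Lemma~\ref{extend}, choosing
$\sigma'$ by induction. This gives
\[
\|\tilde\sigma\|\le4DI\,(4D)^{r-1}\Delta(\Y')\le(4D)^r\Delta(\Y).
\]
To compute the list, try every variable as $X_0$, form $\Y'$, compute its list
recursively, and apply the procedure of Lemma~\ref{extend}(3) to each member.
Abandon a branch if $r(\Y')\ne r-1$, if a step cannot be carried out, or if
the result is not a positive vector of $L$ with entries at most $M$.
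\end{proof}

\section{Shapes of finite subtrees}

Call a finite set $S\subset F$ \emph{admissible} if it contains
$\{1\}\cup A^{\pm1}$ and every suffix of the reduced word of each of its
elements. Put $m=|S|$. For $a\in A$ put $S_a=\{s\in S:as\in S\}$; this set
contains $1$ and $a^{-1}$. The pairs $(s,as)$ with $s\in S_a$ are the edges of
a tree with vertex set $S$, so $\sum_a|S_a|=m-1$.

\begin{defn}
A \emph{shape} on $S$ is a finite tree $K$ with the following properties. Its
vertices of degree one are the elements of $S$, and its other vertices have
degree three. For each $a\in A$, the map $s\mapsto as$ extends to a
homeomorphism from the subtree $K_a$ spanned by $S_a$ onto the subtree spanned
by $aS_a$. Shapes are taken up to isomorphisms fixing $S$.
\end{defn}

The branch points of $K_a$ cut it into $2|S_a|-3$ arcs. Let $\Y_K$ be the
system whose variables are the edges of $K$, oriented arbitrarily. It has one
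equation for each arc of each $K_a$, equating the edge path of the arc with
that of its image. Then
\begin{equation}\label{rank}
r=r(\Y_K)=(2m-3)-\sum_{a\in A}(2|S_a|-3)=3n-1,
\end{equation}
and we may take $D=4nm$. Write $L_K=L(\Y_K)$. For $s,s'\in S$ and $x\in L_K$,
let $d_{s,s'}(x)$ be the sum of $x$ over the edges between $s$ and $s'$.

A positive vector $x\in L_K$ turns $K$ into a metric tree $K_x$, on which each
$a\in A$ acts as a partial isometry with domain $K_a$. Let $T_x$ be the
quotient of $F\times K_x$ by the relations $(\gamma a,p)\sim(\gamma,ap)$ for
$p\in K_a$. We use the following standard facts \cite[Section~I]{GL}. The
space $T_x$ is an $\R$-tree with an isometric action of $F$. The tree $K_x$
embeds isometrically in $T_x$ and meets every orbit. For $p\in K_x$, the point
$\gamma p$ lies in $K_x$ exactly when the reduced word $\gamma$, read as a
composition of partial isometries, is defined at $p$.

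The \emph{orbit graph} of $p\in K_x$ has vertex set $Fp\cap K_x$, and an edge
from $q$ to $aq$ whenever $q\in K_a$. Its fundamental group is the stabilizer
of $p$. If $o$ denotes the vertex $1$ of $K$, then $so=s$ for all $s\in S$.

\begin{defn}
A positive vector $x\in L_K$ is \emph{free} if, for some $k$, no reduced word
of length $k$ is defined at any point of $K_x$. The shape $K$ is
\emph{realizable} if $L_K$ contains a free vector.
\end{defn}

If $x$ is free, all orbit graphs are finite trees and $F$ acts freely on
$T_x$. For an integer vector $x$, cut $K_x$ into unit intervals. The orbit
graphs of their midpoints are the components of $\Lambda(x)$. Such a vector is
free exactly when these graphs and the orbit graphs of the endpoints are
trees.

\begin{lem}\label{realize}
Let $K$ be a realizable shape.
\begin{enumerate}
\item The system $\Y_K$ has a full solution.
\item Let $\sigma$ be any full solution and $x=\sum c_zw_z$ with all $c_z>0$.
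Then $x$ is free. The quotient $T_x/F$ is a finite graph with one edge, of
length $c_z$, for each letter $z$. Apart from its edge lengths, this marked
graph depends only on $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The domains $K_a$ are compact and the partial isometries vary continuously
with $x$. So being defined at some point is, for a given word, a closed
condition on $x$. Hence the free vectors form an open subset of $L_K$. Choose
a free $x$ that lies in no proper rational subspace of $L_K$.

The orbits of the vertices of $K$ cut $K_x$ into finitely many intervals, and
the partial isometries carry intervals to intervals. Label the intervals with
one letter for each orbit. As the orbit graphs are trees, the intervals can be
oriented consistently, and we obtain an arboreal solution $\sigma$. The
vectors $w_z$ span a rational subspace containing $x$, so they span $L_K$.

Each joint is connected in its orbit graph to a vertex of $K$. The first
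vertex of $K$ on a connecting path is reached as an interior point of an arc,
that is, as a seam. So every component of $J(\sigma)$ has a seam. By
Lemma~\ref{basic} the $w_z$ form a basis of $L_K$, and $\sigma$ is full.

(2) Cut $K_x$ into cells according to $\sigma$, giving length $c_z$ to those
that carry $z^{\pm1}$. The orbit graph of an interior point of such a cell is
the tree $\Lambda_z$. Let $V$ be the graph on the vertices of $K$ with an edge
from $p$ to $ap$ for each endpoint or branch point $p$ of each $K_a$. It does
not depend on $x$, and it is a forest because $K$ is realizable. The union of
the orbit graphs of the endpoints of cells is obtained from $V$ by attaching
each component of $J(\sigma)$ at its unique seam. So it is a finite forest,
and $x$ is free. The cells make $T_x$ a simplicial tree, whose construction
does not involve the numbers $c_z$. Two cells are in the same orbit exactly
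when they carry the same letter up to inversion.
\end{proof}

Now let $f=\sum c_i[g_i]$ be a formal real combination of elements of $F$, and
put $\ell_T(f)=\sum c_i\ell_T(g_i)$. We call $f$ a \emph{length relation} if
$\ell_T(f)=0$ for all free discrete actions. Suppose that $S$ contains every
$g_i$ and $g_i^2$, and define a linear form on $L_K$ by
\[
f_K=\sum_i c_i\,\bigl(d_{1,g_i^2}-d_{1,g_i}\bigr).
\]
In a tree with trivial arc stabilizers, $\ell_T(g)=d(o,g^2o)-d(o,go)$ for
every point $o$. For hyperbolic $g$ this is seen on the axis. For elliptic
$g\ne1$ it holds because $g$ and $g^2$ have the same unique fixed point. Hence
\begin{equation}\label{form}
f_K(x)=\ell_{T_x}(f)\quad\text{whenever $T_x$ has trivial arc stabilizers.}
\end{equation}

\begin{lem}\label{reduce}
The combination $f$ is a length relation if and only if $f_K=0$ for every
realizable shape $K$ on $S$.
\end{lem}

\begin{proof}
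If $f$ is a length relation and $K$ is realizable, then by
Lemma~\ref{realize} and \eqref{form} the form $f_K$ vanishes on a nonempty
open subset of $L_K$. So $f_K=0$.

Conversely, let $\ell_T(f)\ne0$ for some free discrete action, which we may
take to be minimal. After a small perturbation, $T/F$ is a trivalent graph.
Attach a new edge at an interior point of one of its edges, and let $o$ be a
lift of the new terminal vertex to the universal cover. The subtree spanned by
$So$ is a shape $K$; let $x$ be its vector of edge lengths. This subtree meets
only finitely many of its translates, so $x$ is free. Finally
$f_K(x)=\ell_T(f)\ne0$.
\end{proof}

\section{Estimates from $SL_2$}

The number $r=3n-1$ in \eqref{rank} is also the number of parameters needed
for a representation of $F$ in $SL_2$, up to conjugation by lower unipotent
matrices. We use this coincidence to bound $\Delta(\Y_K)$. The same
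representations bound the number of realizable shapes.

For $a\in A$ consider the matrix
\[
\begin{pmatrix}p_a&b_a\\ (p_aq_a-1)/b_a&q_a\end{pmatrix},
\]
where $p_a,q_a,b_a$ are indeterminates, except that $p_{a_0}=0$ for one fixed
$a_0\in A$. These matrices define a representation of $F$. Let $\beta_\gamma$
be the upper right entry of the image of $\gamma\in F$. It is a Laurent
polynomial in $r$ indeterminates, with all exponents at most $|\gamma|_A$ in
absolute value.

Let $\mathbb K$ be the field of fractions of the ring of finite sums
$\sum c_\lambda\tau^\lambda$, with $c_\lambda\in\Q$ and $\lambda\in\R$. The
degree in $\tau$ is defined on $\mathbb K$ in the usual way.

\begin{lem}\label{degree}
Let $F$ act freely on a metric simplicial tree $T$ with finite quotient, and
let $o$ be a vertex. There is $\eta\in\mathbb K^r$, with all coordinates $b_a$
nonzero, such that $\deg\beta_\gamma(\eta)=d(o,\gamma o)$ for all
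$\gamma\ne1$.
\end{lem}

\begin{proof}
Assign distinct integers $k_e$ to the oriented edges $e$ of $T/F$. If $e$ has
length $\lambda$ and reverse $\bar e$, put
\[
P_e=\begin{pmatrix}1&0\\k_e&1\end{pmatrix},\qquad
Q_e=P_e\begin{pmatrix}0&\tau^{\lambda}\\-\tau^{-\lambda}&0\end{pmatrix}
P_{\bar e}^{-1}.
\]
Then $Q_{\bar e}=-Q_e^{-1}$. Multiplying the $Q_e$ along loops at the image of
$o$ defines a homomorphism $F\to SL_2(\mathbb K)/\{\pm1\}$, which lifts to
$\rho:F\to SL_2(\mathbb K)$.

If $e'$ follows $e$ in a reduced path, then the rational matrix
$P_{\bar e}^{-1}P_{e'}$ has nonzero lower left entry. So, in the product along
a reduced path of length $\lambda>0$, the part of highest degree is a nonzero
rational multiple of
$\tau^\lambda\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$,
multiplied on both sides by lower unipotent matrices. Its upper right entry
has degree $\lambda$.

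Conjugating $\rho$ by a lower unipotent matrix does not change upper right
entries, and a suitable conjugation makes the upper left entry of $\rho(a_0)$
zero. The entries of the matrices $\rho(a)$ then give $\eta$.
\end{proof}

For each pair of distinct $s,s'\in S$, taken in a fixed order, put
$\beta_{s,s'}=\beta_{s^{-1}s'}$. Since $|s^{-1}s'|_A\le2m$,
\begin{equation}\label{dim}
\parbox{0.8\textwidth}{the products of at most $k$ of the $\beta_{s,s'}$ span
a $\Q$-vector space of dimension at most $(4mk+1)^r$.}
\end{equation}
If $x$ is as in Lemma~\ref{realize}(2), then Lemma~\ref{degree} applied to
$T_x$ gives a point $\eta_x$ with $\deg\beta_{s,s'}(\eta_x)=d_{s,s'}(x)$.

\begin{prop}\label{count}
\begin{enumerate}
\item There are at most $m^{5r}$ realizable shapes on $S$.
\item If $K$ is realizable, then $\Delta(\Y_K)\le(16rm)^r$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Four elements of $S$ can be split into two pairs in three ways, and each
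splitting gives a sum of two distances in $K_x$. Two of these sums are equal
and the third is strictly smaller. Which sum is smallest depends only on $K$,
and these choices, for all four-element subsets, determine $K$.

Let $\Pi_K$ be the product, over all four-element subsets, of the four
polynomials $\beta_{s,s'}$ belonging to the two larger sums. Let $\eta_x$ come
from a realizable shape $K$. For every shape $K'\ne K$ we have
$\deg\Pi_{K'}(\eta_x)<\deg\Pi_K(\eta_x)$. Hence $\Pi_K$ cannot occur with
nonzero coefficient in a $\Q$-linear relation among these products. So the
$\Pi_K$, for realizable $K$, are linearly independent. Each has
$4\binom m4\le m^4/6$ factors, and \eqref{dim} gives the bound.

(2) Let $H\cong\Z^r$ be the group of homomorphisms from the lattice of integer
points of $L_K$ to $\Z$. It is generated by the coordinate functions, since
the lattice is a direct summand of $\Z^{\X}$. Let $H_1\le H$ be generated by
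the forms $d_{s,s'}$. Twice the length of an edge of $K$ is a signed sum of at
most four of these forms. So $2H\le H_1$ and $[H:H_1]\le2^r$.

Take a full solution, and let $x=\sum c_zw_z$ with the $c_z$ positive and
linearly independent over $\Q$. Distinct elements of $H$ take distinct values
at $x$. Let $H_0$ be generated by $r$ linearly independent forms $d_{s,s'}$,
and put $j=[H_1:H_0]$. As $H_1/H_0$ is finite, there is $k_0$ such that every
coset contains a sum of at most $k_0$ forms $d_{s,s'}$. The sums of at most
$k+k_0$ such forms therefore include $j\binom{k+r}{r}$ distinct elements of
$H$. The corresponding products of the $\beta_{s,s'}$ have distinct degrees at
$\eta_x$, so they are linearly independent. By \eqref{dim},
\[
j\binom{k+r}{r}\le\bigl(4m(k+k_0)+1\bigr)^r .
\]
Letting $k\to\infty$ gives $j\le r!\,(4m)^r$. Thus any $r$ of the forms
$d_{s,s'}$ have determinant at most $r!\,(8m)^r$ in absolute value, with
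respect to a basis of $H$. Each coordinate function is half a signed sum of at
most four of them. By multilinearity, $\Delta(\Y_K)\le r!\,(16m)^r$.
\end{proof}

Since $4D=16nm$ and $r\le3n$, Lemma~\ref{realize} and
Propositions~\ref{small} and~\ref{count} give:

\begin{cor}\label{bound}
If $K$ is realizable, then $(4D)^r\Delta(\Y_K)\le M$, where $M=(28nm)^{2r}$.
In particular $\Y_K$ has a full solution $\sigma$ with $\|\sigma\|\le M$.
\end{cor}

\section{Test bases and algorithms}

We prove the main results for arbitrary linear relations. An algorithm
specifies a basis $B$ by writing the elements of $A$ as words over $B$.

\begin{thm}\label{general}
Let $g_1,\dots,g_k\in F$ be nontrivial, $N=\sum|g_i|_A$ and
$R=(100n(N+n))^{6n}$. One can compute, in time $(N+n)^{O(n)}$, a set $\B$ of
at most $R^3$ free bases of $F$ with the following properties.
\begin{enumerate}
\item $|a|_B\le R$ for all $a\in A$ and $B\in\B$.
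\item A real combination $\sum c_i[g_i]$ is a length relation if and only if
$\sum c_i\|g_i\|_B=0$ for every $B\in\B$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that the $g_i$ are cyclically reduced. Let $S$ consist of $1$,
$A^{\pm1}$ and all suffixes of the words $g_i^2$. It is admissible, it
contains the $g_i$, and $2n+1\le m\le3(N+n)$.

\smallskip\noindent\emph{The set $\B$.}
For each realizable shape $K$ on $S$ choose a full solution $\sigma$ with
$\|\sigma\|\le M$. Let $G$ be the marked graph of Lemma~\ref{realize}(2). A
maximal subtree of $G$ gives a free basis $B_K$ of $F$. The path from $1$ to
$a\in A$ in $K$ has fewer than $m$ edges, so $|a|_{B_K}\le mM$. Let $\B$
consist of the bases $B_K$ and of all bases obtained from them by one
elementary Nielsen move, that is, by multiplying one basis element on one side
by another or by its inverse. Then
\[
|\B|\le4n^2m^{5r}\le m^{15n}\le R^3,\qquad
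|a|_B\le2mM\le(28nm)^{6n}\le R .
\]

\smallskip\noindent\emph{Proof of (2).}
Cayley trees are free discrete actions, which gives one direction. Suppose
that $f=\sum c_i[g_i]$ is not a length relation. By Lemma~\ref{reduce},
$f_K\ne0$ for some realizable $K$. The vectors $w_z$ of the chosen solution
span $L_K$, so $f_K(w_z)\ne0$ for some letter $z$. By \eqref{form} and
Lemma~\ref{realize}(2), $f_K(w_z)=\sum c_i\nu_i$, where $\nu_i$ is the number
of times the immersed loop of $g_i$ in $G$ crosses the edge $z$.

The immersed loop of an element consists of the edges named by its cyclic word
over $B_K$, joined by geodesics of the maximal subtree. So the number of times
it crosses $z$ is a linear function of the numbers of two-letter subwords of
that cyclic word, each counted together with its inverse. These numbers are in
turn linear functions of the cyclic lengths of the element in $B_K$ and in the
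bases one Nielsen move away; the formulas are in \cite[Lemmas~2.1 and~2.2 and
the proof of Proposition~2.3]{KLSS}. Since $\sum c_i\nu_i\ne0$, one of these
bases $B$ has $\sum c_i\|g_i\|_B\ne0$.

\smallskip\noindent\emph{The computation.}
To test whether a given shape is realizable, compute the list of
Proposition~\ref{small} with the bound $M$. Look in it for a vector that is
free and is the length vector of a full solution. Both conditions are checked
on the subdivided tree $K_x$, which has at most $2mM$ cells. The second says
that $\Lambda(x)$ is a forest with $r$ components whose vectors are
independent. By Corollary~\ref{bound} and Lemma~\ref{realize}(2), such a
vector is found exactly when the shape is realizable. It then yields $\sigma$,
$G$ and $B_K$. The test takes time $m^{O(n)}$.

To list the realizable shapes, start with $\{1\}\cup A^{\pm1}$ and add the
other elements of $S$ one at a time, in order of length. Every set along the
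way is admissible. For the first set, test all trivalent trees with the given
terminal vertices; there are at most $(4n)^{2n}$ of them. A realizable shape
on each later set restricts to a realizable shape on the preceding set. It is
therefore obtained from a shape already found by attaching one new edge, in
one of fewer than $2m$ places. Test each such tree, and keep it if it is a
realizable shape. By Proposition~\ref{count}(1), at most $m^{5r}$ shapes are
kept at each stage. The total time is $m^{O(n)}$.
\end{proof}

In particular, a basis of the space of all linear relations among the length
functions of $g_1,\dots,g_k$ can be computed within the same time bound.

\begin{proof}[Proof of Theorem~\ref{A}]
Apply Theorem~\ref{general} to $[g]-[h]$, omitting trivial elements. This
gives $\B$ and the equivalence of (1) and (3). Clearly (1) implies (2). For
$B\in\B$, an automorphism $\phi$ carrying $B$ to $A$ satisfies
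$|\phi(\gamma)|_A=|\gamma|_B$ for all $\gamma\in F$. So (2) implies (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
For part (1), compute $\B$ and compare cyclic lengths.

For part (2), let $f=[g]-[h]$ and let $S$ be as above. A certificate for
$g\not\equiv_t h$ consists of a shape $K$ on $S$ and a positive integer vector
$x\in L_K$, with entries at most $2M$, such that $\Lambda(x)$ is a forest and
$f_K(x)\ne0$. It has polynomial size when written in binary.

If $g\not\equiv_t h$, take $K$, $\sigma$ and $z$ as in the proof of
Theorem~\ref{general}. One of $|\sigma|$ and $|\sigma|+w_z$ is then a
certificate. Conversely, given a certificate, $T_x$ has trivial arc
stabilizers, and $\ell_{T_x}(g)\ne\ell_{T_x}(h)$ by \eqref{form}. An action
with trivial arc stabilizers is very small, so $g\not\equiv_t h$ by
\cite[Theorem~A]{KLSS}.

The only condition that is not immediate to verify is that $\Lambda(x)$ is a
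forest, or equivalently that it has exactly $\chi(x)$ components. Number the
cells consecutively, variable by variable, and cut each equation at its seams.
This gives at most $D$ isometries between intervals of integers, whose orbits
are the components of $\Lambda(x)$. Agol, Hass and Thurston
\cite[Section~4]{AHT} count the orbits of $k$ such isometries on
$\{1,\dots,l\}$ in time polynomial in $k\log l$.
\end{proof}

\section{Examples}

We now construct short elements that can be told apart only in distant bases.
The argument is a variant of Whitehead's cut vertex lemma~\cite{Wh}.

\begin{proof}[Proof of Theorem~\ref{C}]
We start from an auxiliary basis $E=\{d_1,\dots,d_{n-2},x,y\}$ and define $A$
at the end. Let $W$ be a reduced word in the $d_i^{\pm1}$ that contains every
reduced two-letter word in these letters. Put
\[
g=y\cdot WxW^{-1},\qquad h=y\cdot Wx^{-1}W^{-1}.
\]
Replace $y$ by $y'=(Wx)^{-1}y$ in the basis $E$. Then $g$ is conjugate to
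$xy'Wx$ and $h$ is conjugate to $y'W$. So $g\not\equiv_t h$.

Let $B$ be a basis with $\|g\|_B\ne\|h\|_B$, and let $T$ be its Cayley tree.
The axes of $y$ and $WxW^{-1}$ in $T$ share an edge $e$. Otherwise $g$ and $h$
would have the same translation length, namely the sum of the translation
lengths of the two factors plus twice the distance between the axes
\cite[Proposition~4.1]{KLSS}.

Color the points of $\partial F$ in two colors, according to the side of $e$
on which they lie. Call a half-tree of the Cayley tree $T_E$ of $E$
\emph{mixed} if it has ends of both colors. The edges of $T_E$ with two mixed
sides form a subtree $\Theta$. It is finite because both color classes are
open. It contains the path from $1$ to $W$, because each edge of that path
separates the axes of $y$ and $WxW^{-1}$.

Let $p$ be a terminal vertex of $\Theta$, and let $c\in E^{\pm1}$ label the
edge of $\Theta$ leaving $p$. No other direction at $p$ is mixed, and both
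colors occur among these directions. This divides $E^{\pm1}\setminus\{c\}$
into two nonempty sets $P$ and $Q$. Call a two-letter word \emph{crossing} if
it or its inverse has the form $u^{-1}v$ with $u\in P$ and $v\in Q$. We make
two observations.

First, no path in $\Theta$ reads a crossing word. Suppose that one does so at
a vertex $q$. Then the edge $e'=pq^{-1}e$ of $T$ has ends from both of its
sides in a $P$-direction at $p$, and also in a $Q$-direction at $p$. So each
side of $e$ shares ends with each side of $e'$, which cannot happen in a tree.
As $W$ lies in $\Theta$, all the letters $d_i^{\pm1}$ other than $c$ belong to
the same set, say $P$. Thus $Q$ contains one of $x^{\pm1},y^{\pm1}$.

Second, for any $\gamma\in F$, the number of crossing subwords of its cyclic
word over $E$ is at most $\|\gamma\|_B$. Indeed, if the axis of $\gamma$ in
$T_E$ reads a crossing word at $q$, then $qp^{-1}e$ lies on its axis in $T$.
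The map $q\mapsto qp^{-1}e$ is injective and equivariant.

Put $U=d_1xd_1yd_1d_2xd_2yd_2$. For $i=1$ or $i=2$, both $d_i$ and $d_i^{-1}$
lie in $P$. Since $U$ contains $d_ix$, $xd_i$, $d_iy$ and $yd_i$, it contains
a crossing word, whichever basis $B$ was chosen. List $E$ as $e_1,\dots,e_n$
with $e_1=d_3$, and define $A=\{a_1,\dots,a_n\}$ by
\[
a_1=e_1U,\qquad a_j=e_j\,a_{j-1}^{\,k}\quad(2\le j\le n).
\]
We have $e_j=a_ja_{j-1}^{-k}$ for $j\ge2$, and $e_1=a_1U^{-1}$, where $U$ does
not involve $e_1$. So $A$ is a basis, and every element of $E$ has $A$-length
at most $10k+11$. Hence $|g|_A+|h|_A\le Ck$, with $C$ depending only on $n$.
On the other hand, $a_n$ is a positive word over $E$ containing $k^{n-1}$
disjoint copies of $U$. By the second observation, $\|a_n\|_B\ge k^{n-1}$.
\end{proof}

\section{Open Problems}

\begin{prob}
Is translation equivalence decidable in polynomial time when the rank is part
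of the input, or is it $\mathrm{coNP}$-complete?
\end{prob}

Our algorithm lists all realizable shapes, so a polynomial bound would need a
different approach.

\begin{prob}
What is the best exponent of $N$ in condition (2) of Theorem~\ref{A}? For
$n\ge5$ it lies between $n-1$ and $6n$.
\end{prob}

\begin{prob}
Can one decide whether a linear \emph{inequality}
$\sum c_i\ell_T(g_i)\ge0$ holds throughout outer space?
\end{prob}

For equalities it was enough to know the linear span of the free vectors of
each shape. Inequalities depend on the convex hull of these vectors, which we
have not determined. For the same reason, our results do not settle the
questions of \cite{KLSS} about bounded translation equivalence.

\end{document}
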